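\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\Qbar}{\overline{{\mathbb Q}}}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem*{extthm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{prob}{Problem}

\begin{document}
\title{Belyi's theorem for surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  By Belyi's theorem, the curves defined over number fields are the
  covers of the projective line with three branch points. We prove a
  two-dimensional version with an explicit branch locus. A normal
  complex surface singularity is defined over a number field if and
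  only if it is a finite cover of the plane branched only along
  $uv(u-v)(u^{k+1}-v^k)=0$ for some $k$. The parameter is necessary: no
  single branch curve, local or projective, serves for all normal
  surfaces. The same construction shows that, over a field of
  transcendence degree $r$, the covers of the line with $r+3$ branch
  points are dense among all curves in a valuation topology. This
  answers a question of Paranjape up to an arbitrarily small error.
\end{abstract}
\maketitle

\section{Introduction}
Our starting point is the following theorem of Belyi \cite{Belyi}.
\begin{extthm*}[Belyi]
  For every finite set $A\subset\Qbar$ there is a non-constant
  polynomial $\beta\in\bbQ[z]$ such that $\beta(A)$ and all the finite
  critical values of $\beta$ lie in $\{0,1\}$.
\end{extthm*}
Consequently a complex projective curve is defined over $\Qbar$ exactly
when it is a cover of $\bbP^1$ branched over $\{0,1,\infty\}$. Since the
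branch locus is named in advance, such a curve can be specified by a
pair of permutations.

For surfaces the first candidate for a branch locus is a union of four
general lines. Koll\'ar observed that it has only abelian covers (see
\cite{Par}). Paranjape \cite{Par} showed instead that a smooth projective
surface over $\Qbar$ with a marked curve has a finite map to $\bbP^2$
which takes the marked curve and the ramification into a
\emph{geometrically rigid} curve. That rigid curve is built from the
equations of the surface and changes with it. Gonz\'alez-Diez \cite{GD}
gave a characterisation by Lefschetz pencils, and Braungardt \cite{Br}
proposed moduli spaces of curves as universal birational targets. In the
local setting, Kulikov \cite{Ku} related Belyi maps to finite germs of
smooth surfaces branched along simple curve singularities. A weighted
homogeneous branch curve cannot account for all singularities, because
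the action of $\bbC^*$ lifts, up to isogeny, to every cover.

We show that for singularities it is enough to use the curves
\[
  \Delta_k=\{uv(u-v)(u^{k+1}-v^k)=0\}\subset(\bbC^2,0),\qquad k\geq1.
\]
A \emph{pair} $(X,C)$ is a germ $(X,o)$ of a normal complex surface with
a reduced, possibly empty, curve germ $C$. It is \emph{defined over
$\Qbar$} if it is isomorphic to the analytic germ, at a $\Qbar$-point, of
a surface and a curve defined over $\Qbar$. A \emph{cover}
$\varphi:(X,C)\to(Y,D)$ is a finite map of germs with
$\varphi(C)\subset D$ which is a local isomorphism outside
$\varphi^{-1}(D)\cup\{o\}$. The main result is proved at the end of
Section~\ref{constr}.
\begin{thm}\label{main}
  The following conditions on a pair $(X,C)$ are equivalent.
  \begin{enumerate}
  \item $(X,C)$ is defined over $\Qbar$.
  \item There is a cover $(X,C)\to(\bbC^2,\Delta_k)$ for some $k$.
  \item There is such a cover for all sufficiently large $k$.
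  \end{enumerate}
\end{thm}
No assumption is made on the embedding dimension or the resolution graph
of $X$, and the cover recovers the analytic type, with all its moduli.
The local fundamental group of $\bbC^2\setminus\Delta_k$ does not depend
on $k$, so we obtain an analogue of dessins d'enfants.
\begin{cor}\label{dessin}
  An integer $k\geq1$ and a transitive quadruple of permutations
  $a,b,c,d$ of a finite set, with $ab=ba$, $bc=cb$ and $cd=dc$, determine
  a normal surface singularity. The singularities so obtained are
  exactly those defined over $\Qbar$.
\end{cor}
It is natural to ask whether one value of $k$, or some other fixed
curve, would do. Let $X_m$ be the singularity
\[
  z^2=(u^3-v^3)\bigl(u^{3(2m+3)}-v^{3(2m+1)}\bigr).
\]
In Section~\ref{obstr} we prove that Koll\'ar's objection has a
counterpart for every branch curve.
\begin{thm}\label{nofixed}
  Let $(Y,D)$ be a pair, or a normal complex projective surface with a
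  curve. For all sufficiently large $m$, neither $(\bbC^2,\Delta_m)$ nor
  $(X_m,\emptyset)$ is a cover of the germ of $(Y,D)$ at any point.
  Moreover, $(\bbC^2,\Delta_m)$ is a cover of $(\bbC^2,\Delta_k)$ if and
  only if $k\geq m$.
\end{thm}
In particular, there is no curve $D\subset\bbP^2$ such that every normal
projective surface over $\bbQ$ is a finite cover of $\bbP^2$ branched
along $D$. Nor can the rigid curve in Paranjape's theorem be drawn from a
finite list, even if the surface is $\bbP^2$ and only the marked curve
varies.

Paranjape \cite[Problem 2]{Par} asks whether a curve over a field of
transcendence degree $r$ is always a cover of $\bbP^1$ with at most $r+3$
branch points. We do not settle this question as it stands. In
Section~\ref{fields} we show that the answer is affirmative to any
prescribed accuracy.
\begin{thm}\label{dense}
  Let $K$ be an algebraically closed field of transcendence degree
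  $r\geq1$ over $\bbQ$. Let $\nu$ be a real valuation of $K$, trivial on
  $\bbQ$, whose value group has dimension $r$ over $\bbQ$. Let
  $2g-2+n>0$. Consider the pointed curves over $K$ which have a finite
  morphism to $\bbP^1$ taking all marked points and ramification points
  into a set of $r+3$ points. They are dense in $M_{g,n}(K)$ for the
  $\nu$-adic topology.
\end{thm}
For $r=1$ this applies to every place of a function field of one variable
over $\Qbar$. Thus any family of curves over such a field agrees, to any
given order at the place, with a family of four-point covers.

Applying Belyi's argument fibre by fibre, as in \cite{BP} and
\cite[Section 4]{Par}, turns a branch curve into a union of sections but
does not simplify these sections. Our construction uses the fact that a
plane curve singularity is unchanged by errors of high order. We use maps
which are very nearly monomial away from one slope. They remove the terms
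of a Puiseux expansion one at a time, and then fold the remaining slopes
on to each other until two are left.

\section{Covers of pairs}
\begin{quote}
  Germs are complex analytic, and we fix an embedding
  $\Qbar\subset\bbC$. Covers of pairs can be composed; this is used
  without comment.
\end{quote}

By the theorem of Grauert and Remmert \cite{GrRe}, a connected finite
covering of the local complement of a plane curve germ extends uniquely
to a finite map from a normal germ. The easy half of Theorem~\ref{main}
is the following lemma.
\begin{lemma}\label{descent}
  Let $D$ be the germ at $0$ of a curve in $\bbA^2$ defined over $\Qbar$.
  If there is a cover $(X,C)\to(\bbC^2,D)$, then $(X,C)$ is defined over
  $\Qbar$.
\end{lemma}
\begin{proof}
  Let $j$ be the inclusion of the complement of the algebraic curve in
  $\bbA^2$. For a finite group $G$, the stalk of $R^1j_*G$ at $0$ is the
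  same in the \'etale topology over $\Qbar$, in the \'etale topology over
  $\bbC$, and in the classical topology
  \cite[XVI, \S1 and Th\'eor\`eme 4.1]{SGA4}. Take $G$ to be a symmetric
  group. We find an \'etale neighbourhood $V$ of $0$ over $\Qbar$ and a
  finite \'etale cover of $V\setminus D$ which induces the given covering
  near $0$. Let $X_0$ be the normalisation of $V$ in this cover. By the
  uniqueness of the normal extension, its germ over $0$ is $X$.

  The curve $C$ is a union of analytic branches of the inverse image of
  $D$ in $X_0$. On a further \'etale neighbourhood these branches are
  irreducible components, and so they are defined over $\Qbar$.
\end{proof}

The minimal embedded resolution of $\Delta_k$ is toric. Its exceptional
curves correspond to the weights $(1,1),(k,k+1),(k-1,k),\dots,(1,2)$ on
$(u,v)$ and form a chain in this order. We denote the first two by $E_1$
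and $E_2$. Each of these meets three other components of the total
transform of $\Delta_k$, and the remaining exceptional curves meet two.
\begin{lemma}\label{group}
  The local fundamental group of $\bbC^2\setminus\Delta_k$ is
  \[
    \langle a,b,c,d\mid ab=ba,\ bc=cb,\ cd=dc\rangle .
  \]
\end{lemma}
\begin{proof}
  The complement of the link of $\Delta_k$ is the union of two circle
  bundles over pairs of pants, one for $E_1$ and one for $E_2$; the rest
  of the chain contributes a collar. Both bundles are trivial. Let $b$
  and $c$ be the classes of their fibres. They are glued along the torus
  around $E_1\cap E_2$, whose fundamental group has basis $b,c$. The
  groups of the two pieces are therefore
  $\langle b\rangle\times F(a,c)$ and $\langle c\rangle\times F(b,d)$,
  where $F$ denotes a free group. Now apply van Kampen's theorem.
\end{proof}
Corollary~\ref{dessin} follows from this lemma and Theorem~\ref{main}.

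We now use coordinates $(x,y)$ on the plane. A non-zero convergent
Puiseux series $s(x)$ of positive order defines a branch
$[s]=\{y=s(x)\}$. Conjugate series define the same branch. We write
$n(s)$ for the least common denominator of the exponents of $s$. For a
finite set $S$ of such series, put
\[
  B(S)=\{xy=0\}\cup\bigcup_{s\in S}[s].
\]
We always discard repetitions, so that no two elements of $S$ are
conjugate.
\begin{lemma}\label{determ}
  Given $S$, there is an $N$ with the following property. If each
  $s\in S$ is replaced by $s(1+\eta_s)$, where
  $\eta_s\in\bbC\{x^{1/n(s)}\}$ has order at least $N$ in $x$, then the
  resulting curve is carried to $B(S)$ by an automorphism of
  $(\bbC^2,0)$.
\end{lemma}
\begin{proof}
  Let $f$ be the product of $xy$ and the factors $y-s'(x)$, where $s'$
  runs over the $n(s)$ conjugates of each $s\in S$. This is a reduced
  equation for $B(S)$, so it has a finite Milnor number $\mu$. The
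  corresponding product for the new series is congruent to $f$ modulo
  $x^N$. A germ with Milnor number $\mu$ is determined, up to a change of
  coordinates, by its $(\mu+1)$-jet \cite[Section I.2.2]{GLS}. So we may
  take $N=\mu+2$.
\end{proof}

Call a plane curve germ $B$ \emph{good} if there is a cover
$(\bbC^2,B)\to(\bbC^2,\Delta_k)$ for all sufficiently large $k$. If there
is a cover $(\bbC^2,B)\to(\bbC^2,B')$ with $B'$ good, then $B$ is good.
In particular, a curve isomorphic to a good curve, or contained in one,
is good.

\section{Constructions}\label{constr}
A \emph{finite series} is a non-empty finite sum $\sum c_jx^{\alpha_j}$
with $c_j\in\Qbar^*$ and distinct positive rational $\alpha_j$. Its
\emph{length} is the number of terms, and a \emph{monomial} is a finite
series of length one. We shall prove that $B(S)$ is good for every finite
set $S$ of finite series. After each map we again call the coordinates of
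the target $(x,y)$.

For $\gamma>0$, let $\nu_\gamma$ be the monomial valuation which gives
$x$ and $y$ the weights $1$ and $\gamma$. Fix a positive rational number
$\alpha$ and put $w=y/x^\alpha$. Let $\psi=(F,G)$ be a finite map of
$(\bbC^2,0)$ to itself, where $F$ and $G$ are polynomials over $\Qbar$
which are homogeneous for the weights $(1,\alpha)$. Let $F_0,G_0$ be
their terms of lowest degree in $y$, and $F_\infty,G_\infty$ those of
highest degree. We say that $\psi$ is \emph{monomial to order $M$ away
from $\alpha$} if
\begin{enumerate}
\item $F/F_0$ and $G/G_0$ are $1+O(w^M)$ at $w=0$;
\item $F/F_\infty$ and $G/G_\infty$ are $1+O(w^{-M})$ at $w=\infty$;
\item the exponent vectors of $F_0,G_0$ are linearly independent, and so
  are those of $F_\infty,G_\infty$.
\end{enumerate}
Put $\theta(\gamma)=\nu_\gamma(G)/\nu_\gamma(F)$.
\begin{lemma}\label{correct}
  Let $\psi$ be monomial to order $M$ away from $\alpha$.
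  \begin{enumerate}
  \item Each axis, each branch of the critical curve, and each branch of
    a monomial of exponent $\alpha$ is mapped to an axis or to the branch
    of a monomial of exponent $\theta(\alpha)$.
  \item Let $s$ be a monomial of exponent $\gamma\neq\alpha$. There is
    $\eta\in\bbC\{x^{1/n(s)}\}$ of order at least $M|\gamma-\alpha|$ such
    that $[s(1+\eta)]$ is mapped to the branch of a monomial of exponent
    $\theta(\gamma)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The Jacobian of $\psi$ is a non-zero weighted homogeneous polynomial
  over $\Qbar$. So all the curves in (1) are closures of orbits of
  $\bbC^*$ and are defined over $\Qbar$. The first statement follows from
  the homogeneity of $F$ and $G$.

  For (2), let $(a,b)$ and $(a',b')$ be the exponent vectors of $F_0,G_0$
  if $\gamma>\alpha$, and of $F_\infty,G_\infty$ if $\gamma<\alpha$.
  Choose positive integers $i,j$ with $j/i=\theta(\gamma)$. The vector
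  $i(a',b')-j(a,b)$ is non-zero and orthogonal to $(1,\gamma)$. Hence its
  second entry $e$ is non-zero. Substituting $y=s(1+\eta)$ gives
  \[
    G^i/F^j=\kappa\,(1+\eta)^e(1+R),\qquad \kappa\in\Qbar^*,
  \]
  where $R$ is a convergent power series in $x^{1/n(s)}$ and $\eta$, of
  order at least $M|\gamma-\alpha|$ in $x$. By the implicit function
  theorem, the equation $(1+\eta)^e(1+R)=1$ has a solution $\eta$ of the
  required order. The image of $[s(1+\eta)]$ is then a branch of
  $y^i=\kappa x^j$.
\end{proof}
We call $s(1+\eta)$ the \emph{correction} of $s$. Suppose that $S$ and
$\alpha$ are given and that $M$ is large. By Lemma~\ref{determ},
correcting monomials in $S$ does not change the isomorphism class of
$B(S)$. We call the union of the axes, the critical values of $\psi$ and
the image of the corrected curve the \emph{transform} of $B(S)$. If the
transform is good, then so is $B(S)$. The size of $M$ needed for this
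depends only on $S$ and $\alpha$, and not on $\psi$.

Most of our maps have the following form. Write $\alpha=p/q$ in lowest
terms, and let $Q\in\Qbar[z]$ have degree $d$ and vanish to order
$e\geq1$ at $0$. Put
\[
  \psi_Q(x,y)=\bigl(x,\ x^{pd}\,Q(y^q/x^p)\bigr).
\]
This is a finite map. It takes $[cx^\alpha]$ to the curve
$y=Q(c^q)x^{pd}$. Its critical values lie on $y=0$ and on the curves
$y=\kappa x^{pd}$, where $\kappa$ is a critical value of $Q$. The
function $\theta$ is strictly increasing, and is given by
\begin{equation}\label{theta}
  \theta(\gamma)=qd\gamma\quad(\gamma\leq\alpha),\qquad
  \theta(\gamma)=q\bigl(d\alpha+e(\gamma-\alpha)\bigr)\quad(\gamma\geq\alpha).
\end{equation}
If $Q(z)=\beta(z^M)$ for a polynomial $\beta$, then $\psi_Q$ is monomial
to order $M$ away from $\alpha$.
\begin{lemma}\label{two}
  Let $S$ consist of two monomials with exponents $\alpha_1<\alpha_2$,
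  and put $\rho=\alpha_2/\alpha_1$. Then there is a cover
  $(\bbC^2,B(S))\to(\bbC^2,\Delta_k)$ whenever $1+1/k<\rho$.
\end{lemma}
\begin{proof}
  Write the first monomial as $cx^{p/q}$. Choose positive integers $e<d$
  with $(e/d)(\rho-1)=1/k$. For large $M$, apply $\psi_Q$ at
  $\alpha=\alpha_1$ with
  \[
    Q(z)=z^{Me}(z^M-c^{qM})^{d-e}.
  \]
  The first branch goes to an axis, and $Q$ has exactly one non-zero
  critical value. So the transform consists of the axes and the branches
  of two monomials. By \eqref{theta} their exponents are $pMd$ and
  $pMd(1+1/k)$. The map $(x,y)\mapsto(x^{pMd},y)$ is ramified only along
  an axis and takes these branches to $y=c_1x$ and $y^k=c_2x^{k+1}$, with
  $c_1c_2\neq0$. Rescaling $x$ and $y$ gives $\Delta_k$.
\end{proof}
Belyi's theorem lets us reduce the branches with a given exponent to a
single one. To reduce the number of exponents we use a map which does not
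preserve the fibres of $x$. On the line with coordinate $w$ it is a form
of Belyi's polynomial $z^e(1-z)^{d-e}$.
\begin{propn}\label{monomials}
  If $S$ is a finite set of monomials, then $B(S)$ is good.
\end{propn}
\begin{proof}
  Suppose first that at most two exponents occur. Let $\alpha=p/q$ be one
  of them and let $M$ be large. Choose a polynomial $\beta$ as in Belyi's
  theorem for the set consisting of $0$ and the numbers $c^{qM}$ with
  $cx^\alpha\in S$. Replacing $\beta$ by $1-\beta$ if necessary, we may
  assume $\beta(0)=0$. Put $Q(z)=\beta(z^M)$. The transform under
  $\psi_Q$ has at most one branch of exponent $\theta(\alpha)$, namely
  $y=x^{\theta(\alpha)}$. The other exponent remains distinct from this
  one, and its branches do not increase in number. Now do the same at the
  other exponent. The resulting curve has at most one branch for each of
  two exponents, so it is good by Lemma~\ref{two}.

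  In general we use induction on the number of exponents. Suppose that
  $\alpha_1<\alpha_2<\alpha_3$ are three of them, and write
  $\alpha_2=a/b$. Choose positive integers $i,j$ with
  \[
    i(\alpha_2-\alpha_1)=j\alpha_1(\alpha_3-\alpha_2),
  \]
  and for large $M$ put
  \[
    \psi(x,y)=\bigl(x^iy^j,\ x^{Ma}+y^{Mb}\bigr).
  \]
  This map is finite, and it is monomial to order $M$ away from
  $\alpha_2$. Here
  \[
    \theta(\gamma)=\frac{Mb\,\min(\gamma,\alpha_2)}{i+j\gamma},
  \]
  and our choice of $i,j$ gives $\theta(\alpha_1)=\theta(\alpha_3)$. By
  Lemma~\ref{correct}, the transform is $B(S')$ for a set $S'$ of
  monomials whose exponents are images under $\theta$ of the old ones.
  There are fewer of these, so the transform is good.
\end{proof}
It remains to remove the higher terms of the Puiseux expansions. We work
on one branch at a time. The other branches may become more complicated,
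but monomials stay monomials after correction.
\begin{propn}\label{series}
  If $S$ is a finite set of finite series, then $B(S)$ is good.
\end{propn}
\begin{proof}
  Say that $S$ has type $(m,j)$ if it consists of any number of
  monomials, at most one series $s$ of length at most $j$, and at most
  $m$ further series. Type $(0,1)$ is covered by
  Proposition~\ref{monomials}. A set of type $(m+1,1)$ has type $(m,j)$
  for some $j$. So it is enough to reduce type $(m,j)$ to type $(m,j-1)$
  when $s$ has length $j\geq2$.

  Write $s=x^\alpha(c+\delta)$, where $c\neq0$ and $\delta$ is a finite
  series of length $j-1$. Let $\alpha=p/q$ and let $M$ be large. We claim
  that there is a polynomial $Q\in\Qbar[z]$, of some degree $d$, such
  that $P(w)=Q(w^q)$ satisfies
  \begin{equation}\label{jets}
  \begin{aligned}
    P(w)&=w^q\bigl(1+O(w^M)\bigr)&&\text{at }w=0,\\
    P(w)&=(w-c)\bigl(1+O((w-c)^M)\bigr)&&\text{at }w=c,\\
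    P(w)&=w^{qd}\bigl(1+O(w^{-M})\bigr)&&\text{at }w=\infty.
  \end{aligned}
  \end{equation}
  Indeed, $w\mapsto w^q$ is a local isomorphism at $c$. So the first two
  conditions hold for all $Q$ in a suitable residue class modulo
  $z^{M+1}(z-c^q)^{M+1}$. Take $d=3M+2$, and let $Q$ be the element of
  this class of the form $z^d+Q_1$ with $\deg Q_1\leq2M+1$. Then the
  third condition also holds.

  The map $\psi_Q$ is monomial to order $M$ away from $\alpha$. We
  correct the monomials of exponent different from $\alpha$ by
  Lemma~\ref{correct}. We also correct $s$, as follows. The local inverse
  of $P$ at $c$ has the form $\xi\mapsto c+\xi+O(\xi^{M+1})$. Hence there
  is $\delta'\in\bbC\{x^{1/n(s)}\}$ with
  \[
    P(c+\delta')=\delta,\qquad
    \ord(\delta'-\delta)\geq(M+1)\ord\delta .
  \]
  Replace $s$ by $s'=x^\alpha(c+\delta')$ and leave the $m$ further
  series unchanged. For large $M$ the corrected curve is isomorphic to
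  $B(S)$, by Lemma~\ref{determ}.

  Consider its transform. The monomials and the critical curve give axes
  and monomials. The branch $[s']$ goes to $[x^{pd}\delta]$, and this
  series has length $j-1$. Since $\psi_Q$ is given by polynomials over
  $\Qbar$, each further series goes to a finite series or to zero. So the
  transform has type $(m,j-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Clearly (3) implies (2), and (2) implies (1) by Lemma~\ref{descent}.
  Assume (1). Choose a system of parameters $x,y$ in the algebraic local
  ring of a model of $X$ over $\Qbar$. It defines a finite germ
  $X\to(\bbC^2,0)$. The images of $C$ and of the curve $dx\wedge dy=0$
  lie in a plane algebraic curve defined over $\Qbar$. The Puiseux
  expansions of this curve at the origin have algebraic coefficients. We
  thus have a cover $(X,C)\to(\bbC^2,B(S))$, where the series in $S$ have
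  coefficients in $\Qbar$. By Lemma~\ref{determ} we may truncate these
  series at a high order. Then $B(S)$ is good by
  Proposition~\ref{series}, which gives (3).
\end{proof}

\section{The Obstruction}\label{obstr}
The two exponents of $\Delta_m$ approach each other as $m$ grows. We show
that they cannot be separated again by a finite map. The measure of
separation used here is the angular distance of Gignac and Ruggiero
\cite{GiRu}, who proved that it is not increased by maps of normal
surface singularities. We need only an elementary case, which we prove.

A \emph{model} of a pair $(Y,D)$ is a modification $Y'\to Y$ with $Y'$
normal, which is an isomorphism away from $o$ and whose fibre over $o$ is
a curve, subject to the following condition. The total transform $D'$ of
$D\cup\{o\}$ has smooth components, and locally $(Y',D')$ is either a
smooth surface with a smooth curve, or a toric surface with its two
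boundary curves. Models exist by embedded resolution.

For distinct exceptional curves $F,F'$ of a model, put
\[
  c(F,F')=\sup_{g,h}\
  \frac{\ord_F(g)\,\ord_{F'}(h)}{\ord_{F'}(g)\,\ord_F(h)},
\]
where $g,h$ run over the non-zero elements of the maximal ideal of $Y$.
The two valuations are not proportional, so $c(F,F')>1$. Let $c(Y')$ be
the minimum of these numbers over the pairs $F,F'$ which meet, and
$\infty$ if there are no such pairs.

Given a cover $\varphi:(X,C)\to(Y,D)$, let $X'$ be the normalisation of
$Y'$ in $X$. It is a modification of $X$, finite over $Y'$ and unramified
outside $D'$. The local fundamental groups of $Y'\setminus D'$ are $\bbZ$
and $\bbZ^2$. So $X'$, with the inverse image of $D'$, has local forms of
the same two kinds, and at each point the local branches of this inverse
image correspond bijectively to those of $D'$ (compare
\cite[III.5]{BHPV}). We record two consequences.
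\begin{enumerate}
\item[(a)] If two distinct exceptional curves of $X'$ meet, then they lie
  over distinct exceptional curves of $Y'$ which meet.
\item[(b)] The minimal resolution $Z\to X'$ inserts chains of rational
  curves. The total transform of $D'$ in $Z$ has normal crossings, and
  each inserted curve meets the rest of it in exactly two points.
\end{enumerate}
\begin{lemma}\label{bound}
  Let $Y'$ be a model of $(Y,D)$.
  \begin{enumerate}
  \item If $(\bbC^2,\Delta_m)$ covers $(Y,D)$, then $c(Y')\leq1+1/m$.
  \item If $(X_m,\emptyset)$ covers $(Y,D)$, then
    $c(Y')\leq1+2/(2m+1)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\rho$ be the asserted bound and let $X$ be the source of the cover
  $\varphi$. Let $\nu_\gamma$ now give $u,v$ the weights $1,\gamma$. On
  $\bbC\{u,v\}$ we have
  \begin{equation}\label{close}
    \nu_1\leq\nu_\gamma\leq\rho\,\nu_1\qquad(1\leq\gamma\leq\rho).
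  \end{equation}
  In each case we shall find a modification of $X$ with a chain of
  exceptional curves, crossing transversally at smooth points, which has
  the following two properties.
  \begin{enumerate}
  \item[(i)] Both ends $G_1,G_2$ of the chain appear as curves on $X'$.
  \item[(ii)] Let $G$ belong to the chain, or arise from it by repeatedly
    blowing up crossing points. Then some positive multiple $\nu$ of
    $\ord_G$ satisfies $\ord_{G_1}\leq\nu\leq\rho\ord_{G_1}$ on the local
    ring of $X$.
  \end{enumerate}
  Granting this, take a smooth modification of $X$ which dominates both
  $X'$ and the given one. On it, $G_1$ and $G_2$ are joined by a chain of
  curves as in (ii). Let $G$ be the first curve after $G_1$ in this chain
  which is not contracted in $X'$; it exists by (i). Then $G_1$ and $G$
  meet on $X'$. By (a) they lie over distinct curves $F,F'$ of $Y'$ which
  meet. The valuations $\ord_{G_1}$ and $\ord_G$, applied to functions
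  pulled back by $\varphi$, are multiples of $\ord_F$ and $\ord_{F'}$. So
  (ii) gives $c(F,F')\leq\rho$, as required.

  In case (1), take the chain $E_1,E_2$ on the minimal embedded
  resolution of $\Delta_m$. The valuations in (ii) are multiples of
  $\nu_\gamma$ with $1\leq\gamma\leq\rho$, so (ii) is \eqref{close}. The
  surface $Z$ of (b) is an embedded resolution of $\Delta_m$, and hence
  dominates the minimal one. Thus $E_1$ and $E_2$ appear on $Z$, and each
  meets the rest of the total transform in at least three points. By (b)
  they are not inserted curves. This proves (i).

  In case (2), write $X_m$ as $z^2=f(u,v)$. Since $f$ is reduced, $X_m$
  is normal. Choose a smooth toric modification of $\bbC^2$ in which the
  weights
  \[
    (1,1),\qquad(m+1,m+2),\qquad(2m+1,2m+3)
  \]
  give consecutive exceptional curves. This is possible because
  consecutive vectors have determinant one. The orders of $f$ along these
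  curves are respectively even, odd and even. Each of the outer curves
  meets the middle curve and three branches of the strict transform of
  $f=0$, all transversally. In the normalised double cover, the curves
  $G_1,G_2$ over the outer curves are therefore irreducible double covers
  of $\bbP^1$ with at least four branch points. They have positive genus,
  so (b) gives (i).

  At each of the two crossing points, the double cover is obtained by
  taking the square root of the toric coordinate which vanishes on the
  middle curve. It is smooth there, and the three curves lift to a chain
  with transversal crossings. Every valuation in (ii) is thus invariant
  under the involution $\sigma:z\mapsto-z$, and restricts on
  $\bbC\{u,v\}$ to a multiple of some $\nu_\gamma$ with
  $1\leq\gamma\leq\rho$. Its value on $h$ is half its value on
  $h\,\sigma(h)\in\bbC\{u,v\}$. So (ii) again follows from \eqref{close}.
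\end{proof}

\begin{proof}[Proof of Theorem~\ref{nofixed}]
  For a pair $(Y,D)$, fix a model $Y'$. Since $c(Y')>1$,
  Lemma~\ref{bound} bounds $m$. Now let $Y$ be projective. At all but
  finitely many points, $Y$ is smooth and $D$ is smooth or empty. At such
  a point a single blow-up gives a model with $c(Y')=\infty$, and no $m$
  is possible. Each of the remaining points gives a bound on $m$.

  For $(\bbC^2,\Delta_k)$, the toric modification with only the two
  exceptional curves $E_1,E_2$ is a model. Taking $g=u$ and $h=v$ gives
  $c(E_1,E_2)\geq1+1/k$. So a cover by $(\bbC^2,\Delta_m)$ forces
  $k\geq m$. Conversely, such a cover exists for $k>m$ by
  Lemma~\ref{two}, and trivially for $k=m$.
\end{proof}

\section{Curves over Function Fields}\label{fields}
Let $K$ and $\nu$ be as in Theorem~\ref{dense}, and let $\Gamma$ be the
value group. Choose a homomorphism $\alpha\mapsto t^\alpha$ from $\Gamma$
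to $K^*$ with $\nu(t^\alpha)=\alpha$. In this section a \emph{monomial}
is an element $ct^\alpha$ with $c\in\Qbar^*$ and $\alpha\in\Gamma$, and a
\emph{finite series} is a finite sum of monomials.

The finite series are dense in $K$. Indeed, they are dense in the field
$K_0$ which they generate, by the geometric series. The extension $K/K_0$
is algebraic, with the same value group and the same residue field
$\Qbar$. In residue characteristic zero this forces $K$ to be the
henselisation of $K_0$. Finally, a field with a real valuation is dense
in its henselisation. For these facts see \cite{EP}.

Call a finite set $S\subset\bbP^1(K)$ a \emph{Belyi set} if some
non-constant $f\in K(y)$ takes $S$ and its own ramification points into a
set of $r+3$ points. Call $S$ \emph{approximable} if it is a limit of
Belyi sets of the same cardinality. Subsets of approximable sets are
approximable, and so are their limits of the same cardinality. The next
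lemma takes the place of Lemma~\ref{determ}.
\begin{lemma}\label{hurwitz}
  Let $f:C\to\bbP^1$ be a finite morphism of smooth projective curves
  over $K$, and let $T\subset C(K)$ be finite. Suppose that $f(T)$ and
  the branch locus lie in an approximable set $B$. Then $(C,T)$ is a
  limit of pointed curves with the property in Theorem~\ref{dense}. If
  $C=\bbP^1$, then $T$ is approximable.
\end{lemma}
\begin{proof}
  In characteristic zero, a cover deforms uniquely as the points of $B$
  move, together with the points in the fibres over $B$; that is, the
  Hurwitz stack is \'etale over the configuration space \cite{RW}. So
  $(C,T,f,B)$ is a member of an algebraic family $(C',T',f',B')$ whose
  base is \'etale over the space of configurations $B'$. If $C=\bbP^1$ we
  may trivialise the family $C'$ on an \'etale neighbourhood. Since $K$
  is henselian, \'etale maps are local homeomorphisms on $K$-points. We
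  can therefore let $B'$ tend to $B$ through Belyi sets, and compose $f'$
  with the corresponding rational functions.
\end{proof}
We shall use the following form of Lemma~\ref{correct}(2). Suppose that
$P\in\Qbar[w]$ equals $\kappa w^e(1+O(w^M))$ at $0$, with $e\geq1$, and
that $\nu(w_0)>0$. By Hensel's lemma there is $\eta$ with
\[
  P\bigl(w_0(1+\eta)\bigr)=\kappa w_0^e,\qquad \nu(\eta)\geq M\nu(w_0).
\]
The same holds at $\infty$. Thus, if $P$ is monomial to order $M$ at both
$0$ and $\infty$, then every monomial of exponent different from $\alpha$
has a correction which is sent to a monomial by
$y\mapsto P(y/t^\alpha)$. The corrections tend to the original points as
$M\to\infty$.

The exponents now need not be commensurable. To reduce their number we
use rational functions of the kind occurring in Belyi's second proof
\cite{Belyi2}.
\begin{lemma}\label{slopes}
  Let $\lambda_0,\dots,\lambda_l$ be monomials with exponents
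  $\gamma_0<\dots<\gamma_l$. Let $k_1,\dots,k_l$ be non-zero integers,
  and put $\sigma_i=\sum_{1\leq j\leq i}k_j(\gamma_j-\gamma_{j-1})$. For
  every $M\geq1$ there are points $\lambda'_i$, tending to $\lambda_i$ as
  $M\to\infty$, and a rational function with the following property. It
  takes $0$, $\infty$, the $\lambda_i'$ and its ramification points to
  $0$, $\infty$ and monomials with exponents among
  $M\sigma_0,\dots,M\sigma_l$.
\end{lemma}
\begin{proof}
  Put $k_0=k_{l+1}=1$. For $\Lambda_0,\dots,\Lambda_l\in K^*$ with
  strictly increasing valuations, let $q_i=\Lambda_i/\Lambda_{i-1}$ and
  \[
    h(Y)=Y\prod_{i=0}^l(Y-\Lambda_i)^{k_i-k_{i+1}} .
  \]
  On substituting $Y=\Lambda_iW$ we get $h=\mu_ih_i(W,q)$, where $h_i$ is
  a rational function over $\bbQ$ and
  \[
    \mu_i=\Lambda_i^{k_i}\prod_{j<i}(-\Lambda_j)^{k_j-k_{j+1}},\qquad
    h_i(W,0)=W^{k_{i+1}}(W-1)^{k_i-k_{i+1}} .
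  \]
  Note that $\mu_i/\mu_{i-1}=\pm q_i^{k_i}$.

  The polynomial $Y\prod_j(Y-\Lambda_j)\cdot h'/h$ has degree $l+1$. At
  $q=0$ the function $W(W-1)\,\partial_Wh_i/h_i$ is $k_iW-k_{i+1}$. So
  the polynomial has a root $\xi_i=\Lambda_iW_i(q)$, where $W_i$ is an
  algebraic power series over $\bbQ$ with constant term $k_{i+1}/k_i$.
  The $\xi_i$ have distinct valuations, so they are all the roots. If
  $k_i=k_{i+1}$ then $\xi_i=\Lambda_i$; otherwise $\Lambda_i$ is a zero
  or pole of $h$. Hence $h$ takes $0$, $\infty$, the $\Lambda_i$ and its
  ramification points into $\{0,\infty,h(\xi_0),\dots,h(\xi_l)\}$. In
  both cases $h_i(W_i(q),q)$ has non-zero constant term. Therefore
  \[
    h(\xi_i)/h(\xi_{i-1})=c_i\bigl(q_iU_i(q)\bigr)^{k_i},
  \]
  with $c_i\in\bbQ^*$ and algebraic power series $U_i$ satisfying
  $U_i(0)=1$. These series can be evaluated at points with coordinates of
  positive valuation, because $K$ is henselian.

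  The map $q\mapsto(q_iU_i(q))_i$ is \'etale at the origin, and its
  inverse has the same form. So we can solve
  $q_iU_i(q)=(\lambda_i/\lambda_{i-1})^M$ for $i=1,\dots,l$. With
  $\Lambda_0=\lambda_0^M$, the solution satisfies
  \[
    \nu\bigl(\Lambda_i/\lambda_i^M-1\bigr)\geq
    M\min_j(\gamma_j-\gamma_{j-1}).
  \]
  Let $\lambda_i'$ be the $M$-th root of $\Lambda_i$ nearest to
  $\lambda_i$; the same bound holds for $\nu(\lambda_i'/\lambda_i-1)$.
  The function $h(y^M)/h(\xi_0)$ has the required property.
\end{proof}

\begin{propn}\label{approx}
  Every finite subset $S$ of $\bbP^1(K)$ is approximable.
\end{propn}
\begin{proof}
  We may assume that $S$ contains $0$ and $\infty$ and, by density, that
  its other elements are finite series. In each reduction below we
  correct $S$ and apply a rational function depending on $M$. If the
  image together with the branch locus is approximable, then so is the
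  corrected set, by Lemma~\ref{hurwitz}. Letting $M\to\infty$ then shows
  that $S$ is approximable.

  We first reduce to monomials, by the double induction of
  Proposition~\ref{series}. For a series $s=t^\alpha(c+\delta)$ of length
  $j\geq2$, with $\nu(\delta)>0$, apply $y\mapsto P(y/t^\alpha)$, where
  $P$ satisfies \eqref{jets} with $q=1$. By Hensel's lemma, $s$ has a
  correction which is sent to $\delta$, and $\delta$ has length $j-1$.
  The corrected monomials and the critical points go to monomials, $0$ or
  $\infty$. The further series go to finite series.

  Now suppose that $S$ consists of $0$, $\infty$ and monomials with $m+1$
  distinct exponents. We use induction on $m$. As in
  Proposition~\ref{monomials}, apply maps
  $y\mapsto\beta((y/t^\alpha)^M)$, with $\beta$ given by Belyi's theorem,
  at each exponent in turn. This reduces us to one monomial for each
  exponent, without increasing $m$. If $m\leq r$, then $S$ has at most
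  $r+3$ elements and is a Belyi set.

  If $m>r$, let $\alpha_0<\dots<\alpha_m$ be the exponents. Since
  $\dim_\bbQ\Gamma=r$, there is a non-trivial integer relation
  $\sum_ja_j(\alpha_j-\alpha_{j-1})=0$. Let $z$ be the number of indices
  with $a_j=0$. For each of these, add to $S$ a monomial of exponent
  $(\alpha_{j-1}+\alpha_j)/2$. Apply Lemma~\ref{slopes}, using the
  integer $a_j$ on each undivided interval and the integers $1,-1$ on the
  two halves of each divided one. At the original exponents, the partial
  sums $\sigma_i$ change $m-z$ times, and they begin and end at $0$. So
  they take at most $m-z$ values there. The new exponents contribute at
  most $z$ more. We are left with at most $m$ exponents, which completes
  the induction.
\end{proof}
Theorem~\ref{dense} follows on applying Lemma~\ref{hurwitz} to any finite
morphism from the given curve to $\bbP^1$.

\section{Remarks and Open Problems}
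Theorem~\ref{main} contains Belyi's characterisation of curves of
positive genus. Apply it to a normal cone over such a curve, and use the
model of $\Delta_k$ with two exceptional curves. By (b) of
Section~\ref{obstr}, the curve appears on $X'$ as a cover of $E_1$ or
$E_2$ with at most three branch points.

The functions $v/u$ and $v^k/u^{k+1}$ identify the whole complement of
$\Delta_k$ in $\bbC^2$ with $(\bbP^1\setminus\{0,1,\infty\})^2$. Its
fundamental group is a product of two free groups, and it is a proper
quotient of the local group in Lemma~\ref{group}. Most of the covers in
Theorem~\ref{main} therefore exist only near the origin.

Theorem~\ref{nofixed} uses a singular point or a marked curve to force
two nearby valuations to lie over the branch locus. A smooth surface with
no marked curve gives no such constraint.
\begin{prob}
  Is there a curve $D\subset\bbP^2$ such that every smooth projective
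  surface over $\Qbar$ is a finite cover of $\bbP^2$ branched only along
  $D$?
\end{prob}
Theorem~\ref{dense} shows that a counterexample to Paranjape's question
cannot be detected to any finite order at one of the valuations
considered there. Our construction gives no control at other valuations.
\begin{prob}
  Is every finite subset of $\bbP^1(\overline{\bbQ(t)})$ a Belyi set, in
  the sense of Section~\ref{fields} with $r=1$?
\end{prob}
Finally, Buonerba \cite{Bu} has shown that the ramification indices in
Belyi's theorem can be bounded by an absolute constant. The maps in
Section~\ref{constr} use ramification of very high order. Can the indices
along the four branches of $\Delta_k$ be bounded as well?

\begin{thebibliography}{99}
\bibitem{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier,
  \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas
  (SGA~4), Tome 3}, Lecture Notes in Math. 305, Springer, 1973.
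\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
  \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{Belyi} G.~V.~Belyi, \emph{On Galois extensions of a maximal
  cyclotomic field}, Math. USSR Izv. \textbf{14} (1980), 247--256.
\bibitem{Belyi2} G.~V.~Belyi, \emph{A new proof of the three point
  theorem}, Sb. Math. \textbf{193} (2002), 329--332.
\bibitem{BP} F.~Bogomolov and T.~Pantev, \emph{Weak Hironaka theorem},
  Math. Res. Lett. \textbf{3} (1996), 299--307.
\bibitem{Br} V.~Braungardt, \emph{Covers of moduli surfaces}, Compos.
  Math. \textbf{140} (2004), 1033--1036.
\bibitem{Bu} F.~Buonerba, \emph{Belyi maps with bounded ramification and
  universal curves}, arXiv:2612.27302.
\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer,
  2005.
\bibitem{GiRu} W.~Gignac and M.~Ruggiero, \emph{Local dynamics of
  non-invertible maps near normal surface singularities}, Mem. Amer.
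  Math. Soc. \textbf{272} (2021).
\bibitem{GD} G.~Gonz\'alez-Diez, \emph{Belyi's theorem for complex
  surfaces}, Amer. J. Math. \textbf{130} (2008), 59--74.
\bibitem{GrRe} H.~Grauert and R.~Remmert, \emph{Komplexe R\"aume}, Math.
  Ann. \textbf{136} (1958), 245--318.
\bibitem{GLS} G.-M.~Greuel, C.~Lossen and E.~Shustin, \emph{Introduction
  to singularities and deformations}, Springer, 2007.
\bibitem{Ku} Vik.~S.~Kulikov, \emph{Rigid germs of finite morphisms of
  smooth surfaces and rational Belyi pairs}, Sb. Math. \textbf{212}
  (2021).
\bibitem{Par} K.~H.~Paranjape, \emph{A geometric characterization of
  arithmetic varieties}, Proc. Indian Acad. Sci. Math. Sci. \textbf{112}
  (2002), 383--391.
\bibitem{RW} M.~Romagny and S.~Wewers, \emph{Hurwitz spaces}, in Groupes
  de Galois arithm\'etiques et diff\'erentiels, S\'emin. Congr. 13, Soc.
  Math. France, 2006, 313--341.
\end{thebibliography}
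\end{document}
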